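# Careful synchronisation with two letters: $3^{n/3}$ up to a polynomial factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct strongly connected partial automata with $n$ states and two letters whose shortest carefully synchronising words have length $\Omega(3^{n/3})$. The best previous bounds were $\Omega(2^{n/3})$ for two letters and $\Omega(4^{n/5})$ for three, and both were conjectured to be tight. We also prove the upper bound $n^{O(1)}3^{n/3}$ for arbitrary alphabets, sharpening Rystsov's $3^{n/3+o(n)}$. The extremal length is thus determined up to a polynomial factor for every alphabet with at least two letters. Finally, we show that two generators suffice to attain the maximum diameter $2^n\exp\big((1+o(1))\sqrt{(n/2)\ln n}\big)$ of a transformation semigroup on $n$ points.

## 1. Introduction

An *automaton* is a finite set $Q$ of states together with a finite alphabet whose letters act on $Q$ as partial maps. Maps act on the right. A map is *defined on* a set if it is defined at every point of that set. A word is *total* if it is defined on $Q$, and *carefully synchronising* if it is total and maps $Q$ to a single state.

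Let $\operatorname{car}(n,m)$ be the maximum length of a shortest carefully synchronising word, over all automata with $n$ states and $m$ letters that have such a word. Put $\operatorname{car}(n)=\max_m\operatorname{car}(n,m)$.

The *diameter* of an automaton is the least $\ell$ such that every partial map induced by a word is induced by a word of length at most $\ell$. Let $\operatorname{diam}(n,m)$ be the maximum diameter for $n$ states and $m$ letters.

### Previous results

For unrestricted alphabets, Rystsov [8] proved $\operatorname{car}(n)=3^{n/3+o(n)}$. Martyugin [5] proved $\operatorname{car}(n)=\Omega(3^{n/3})$, using an alphabet that grows with $n$.

Vorel [10] gave the first lower bound of the form $2^{\Omega(n)}$ for two letters. De Bondt, Don and Zantema [2] proved $\operatorname{car}(n,2)=\Omega(2^{n/3}n^{-3/2})$ and $\operatorname{car}(n,3)=\Omega(4^{n/5}n^{-1})$. The best bounds we know of are due to Ryzhikov [9]:
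$$\operatorname{car}(n,2)\ge 2^{(n-4)/3}\quad(n=6k+4),\qquad \operatorname{car}(n,3)\ge 4^{(n-4)/5}\quad(n=5k+4).$$
He conjectured that these bounds are tight.

Panteleev [7] proved that the maximum diameter of a semigroup of total transformations on $n$ points, over all generating sets, is
$$2^n\exp\Big((1+o(1))\sqrt{\tfrac n2\ln n}\Big).\tag{1}$$
Adding a sink state shows that the same holds for partial maps. Ryzhikov [9] showed that some large constant number of generators attains (1). For two generators he obtained $4^{(n-4)/5}$. De Bondt's result on subset synchronisation [1, Section 4.1] implies the stronger bound $\operatorname{diam}(n,2)=\Omega((3-\varepsilon)^{n/3})$.

### New results

**Theorem 1.** There is a constant $c>0$ such that, for all sufficiently large $n$, some strongly connected automaton with $n$ states and two letters has a carefully synchronising word, but none shorter than $c\,3^{n/3}$.

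**Theorem 2.** $\operatorname{car}(n)=O(n^{211}\,3^{n/3})$.

**Theorem 3.** $\operatorname{diam}(n,2)=2^n\exp\big((1+o(1))\sqrt{(n/2)\ln n}\big)$.

Theorem 1 raises the exponential base from $1.259\ldots$ (two letters) and $1.319\ldots$ (three letters) to the optimal value $1.442\ldots$. It disproves Ryzhikov's conjecture in both cases. Theorems 1 and 2 together give
$$\log_3\operatorname{car}(n,m)=\frac n3+O(\log n)\qquad\text{uniformly for all }m\ge2 .$$
We have not optimised the constant $c$, which is very small, or the exponent $211$.

Section 2 gives an alphabet reduction used for Theorems 1 and 3. The proof of Theorem 2, in Section 4, is independent of the other sections.

## 2. Reduction to two letters at an additive cost

Encoding letters by words $a^tb$ is a standard device; see [2, 10] for alphabet reductions in this setting. Such an encoding usually multiplies the number of states by a constant. We arrange that only a small part of the state set has to be copied.

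A *frame* $(X,P,\alpha,\beta)$ consists of a finite set $X$, a subset $P$ called the *port*, and permutations $\alpha,\beta$ of $X$ with $\alpha^6=\beta^6=1$ and $P\alpha=P$. A partial map of $X$ is *local* if it fixes every point outside $P$. It may send points of $P$ anywhere, or be undefined on them. A *basic map* is a map $\alpha^ef\beta$ with $0\le e<6$ and $f$ local.

**Lemma 4.** Let $(X,P,\alpha,\beta)$ be a frame in which $\alpha$ fixes some point of $P$. Let $g_1,\dots,g_m$ be basic maps, $m\geq1$, and let $h$ be a local map. For every $n\ge |X|+6m|P|$ there is an automaton with letters $a,b$ and state set $Q\supseteq X$ of size $n$ with the following properties.

1. For each $t\ge0$, the word $a^tb$ acts on $X$ either as some $g_j$ or as $\alpha^th\beta$. Every $g_j$ occurs, and $a^{6m}b$ acts on $X$ as $h\beta$.
2. $Qb\subseteq X$. Each $a^t$ is total and is injective on $X$. If $t\ge1$, then $Pa^t\cap X=\varnothing$.
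3. Every state lies in some $Xa^t$. If $h$ is total, then $a^{6m}b$ is total.

*Proof.* Write $g_j=\alpha^{e_j}f_j\beta$. Put $F_t=f_j$ if $t=6(j-1)+e_j$, and $F_t=h$ for all other $t\ge0$. In particular, $F_t=h$ for $t\ge6m$.

Choose integers $M_p\ge6m$ for $p\in P$ so that $|X|+\sum_pM_p=n$, with $M_p=6m$ except possibly at one fixed point of $\alpha$. Then $M_{p\alpha}=M_p$. Let
$$Q=(X\setminus P)\cup\{(p,t):p\in P,\ 0\le t\le M_p\},$$
and identify $(p,0)$ with $p$. For $x\in X\setminus P$, put $xa=x\alpha$ and $xb=x\beta$. On the other states, put
$$(p,t)a=(p\alpha,\min(t+1,M_p)),\qquad (p,t)b=pF_t\beta .$$
Then $a^tb$ acts on $X$ as $\alpha^tF_t\beta$, which gives (1). Properties (2) and (3) follow directly from the definitions. ∎

A *program* on a frame $(D,P,\alpha,\beta)$ is a finite directed multigraph whose edges are labelled by basic maps. The maps $\beta$, $\alpha=(\alpha\beta)\beta^5$ and $f=(f\beta)\beta^5$, for $f$ local, are each a product of at most six basic maps. We may therefore label an edge by any product of $\alpha$, $\beta$ and local maps. Such an edge stands for a path through new vertices, obtained by expanding each factor in this way.

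Let $V$ be the vertex set after this expansion. The *extended frame* has underlying set $X=D\sqcup V$ and port $P\cup V$, and $\alpha,\beta$ fix $V$ pointwise. An edge from $p$ to $q$ with basic label $\varphi$ defines an *edge map* on $X$. This map acts as $\varphi$ on $D$, sends $p$ to $q$, and is undefined on $V\setminus\{p\}$. Edge maps are basic maps of the extended frame.

If the expanded program has bounded size, Lemma 4 applied to its edge maps requires only $|D|+O(|P|+1)$ states.

## 3. Proof of Theorem 1

We use a linear feedback shift register in place of a positional counter. It needs no record of a head position, and it runs on a frame whose port has three points.

### 3.1 The register

Let $k\ge3$ and $D=\mathbb Z_k\times\mathbb F_3$. Call $\{i\}\times\mathbb F_3$ *column $i$*, and let the port $P$ be column $0$. For $x=(x_0,\dots,x_{k-1})\in\mathbb F_3^k$, put
$$[x]=\{(i,x_i):i\in\mathbb Z_k\}.$$

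Let $\xi$ generate the multiplicative group of $\mathbb F_{3^k}$. Then $1,\xi,\dots,\xi^{k-1}$ is a basis over $\mathbb F_3$, and we identify $x$ with $\sum_i x_i\xi^i$. Thus $1=(1,0,\dots,0)$ and $-1=(2,0,\dots,0)$. Put $\eta=\xi^k-1$. Define permutations of $D$ by
$$(i,t)\rho=(i+1,t),\qquad (i,t)\tau_y=(i,t+y_i)\quad(y\in\mathbb F_3^k).$$

**Lemma 5.** There is a frame $(D,P,\alpha,\beta)$ in which $\alpha$ maps column $i$ onto column $-i$, $\beta$ maps column $i$ onto column $1-i$, and
$$\rho=\alpha^3\beta^3,\qquad\rho^{-1}=\beta^3\alpha^3,\qquad\tau_\eta=\alpha^4\beta^4 .$$

*Proof.* The reflections $i\mapsto-i$ and $i\mapsto1-i$ of $\mathbb Z_k$ have two fixed points in total, and hence $k+1$ orbits in total. So the subspaces
$$\{y:y_i=y_{-i}\text{ for all }i\}\qquad\text{and}\qquad\{z:z_i=z_{1-i}\text{ for all }i\}$$
have dimensions summing to $k+1$. Their intersection consists of the constant vectors, so they span $\mathbb F_3^k$. Write $\eta=y+z$ accordingly.

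Let $(i,t)\mu=(-i,t)$ and $(i,t)\nu=(1-i,t)$, and put $\alpha=\mu\tau_y$ and $\beta=\nu\tau_z$. The involution $\mu$ commutes with $\tau_y$, and $\tau_y^3=1$. Hence $\alpha^3=\mu$, $\alpha^4=\tau_y$ and $\alpha^6=1$. Likewise $\beta^3=\nu$, $\beta^4=\tau_z$ and $\beta^6=1$. Finally, $\mu\nu=\rho$. ∎

We use the following local maps, for $t,t'\in\mathbb F_3$:

- $\langle t\to t'\rangle$ sends $(0,t)$ to $(0,t')$ and is undefined on the rest of column $0$;
- $\langle t\rangle$ abbreviates $\langle t\to t\rangle$;
- $\langle *\to t\rangle$ sends all of column $0$ to $(0,t)$.

Each of these maps, and each of $\alpha,\beta$, sends any set $[x]$ on which it is defined to a set $[x']$.

For $t\in\{0,1,2\}$, put $\lambda_t=\rho\,\langle t\rangle\,\tau_\eta^{\,t}$. We have $[x]\rho=[\xi x-x_{k-1}\eta]$, and coordinate $0$ of this vector is $x_{k-1}$. Therefore
$$\lambda_t\text{ is defined on }[x]\text{ if and only if }t=x_{k-1},\text{ and then }[x]\lambda_t=[\xi x].\tag{2}$$

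### 3.2 Testing the whole register with a bounded program

The next gadget adapts the folklore puzzle of counting the carriages of a circular train by switching their lights. A *test from $p$ to $q$* has two new vertices $p',p''$ and five edges:

| Edge | Label |
|---|---|
| $p\to p'$ | $\langle1\rangle\rho$ |
| $p'\to p'$ | $\langle0\rangle\rho$ |
| $p'\to p''$ | $\langle1\to2\rangle\rho^{-1}$ |
| $p''\to p''$ | $\langle0\rangle\rho^{-1}$ |
| $p''\to q$ | $\langle2\rangle$ |

The label of a walk is the product of its edge labels.

**Lemma 6.** A test contains a walk from $p$ to $q$ whose label is defined on $[x]$ if and only if $x=1$. Every such walk maps $[1]$ to $[-1]$.

*Proof.* Regard $x$ as a fixed circular tape, and the port as a head which $\rho$ and $\rho^{-1}$ move in opposite directions. The first edge requires the starting cell to contain $1$. The walk is then forced. The head advances to the next nonzero cell, which must contain $1$, and changes it to $2$. It then moves backwards to the next nonzero cell, which must contain $2$.

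Suppose some cell other than the starting cell is nonzero. Then the changed cell is not the starting cell. The head returns over zeros to the starting cell, finds $1$ there, and cannot continue.

Otherwise $x=1$. The head makes a full turn, changes the starting cell to $2$, makes a full turn backwards, and exits. The result is $[-1]$. ∎

### 3.3 The automaton

The program has four main vertices $\mathsf{init},\mathsf{ready},\mathsf{run},\mathsf{done}$, and consists of:

- a loop at $\mathsf{init}$ labelled $\langle*\to0\rangle\rho$;
- an edge from $\mathsf{init}$ to $\mathsf{ready}$ labelled $\langle*\to1\rangle$;
- a test from $\mathsf{ready}$ to $\mathsf{run}$;
- three loops at $\mathsf{run}$, labelled $\lambda_0,\lambda_1,\lambda_2$;
- a test from $\mathsf{run}$ to $\mathsf{done}$.

By Lemma 5, the size of the expanded program does not depend on $k$. Let $V$ be its vertex set and $X=D\sqcup V$. To the edge maps we add two more basic maps of the extended frame:

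- $\mathit{drain}=\alpha^3f\beta$, where the local map $f$ sends column $0$ and $\mathsf{done}$ to $\mathsf{done}$;
- $\mathit{leave}=f'\beta$, where $f'$ fixes $D$ pointwise and sends $\mathsf{done}$ to $(0,0)$.

Both $f$ and $f'$ are undefined on $V\setminus\{\mathsf{done}\}$. Let $h$ be the total local map that fixes $D$ pointwise and sends all of $V$ to $\mathsf{init}$.

Apply Lemma 4 to these maps. It requires $3k+C_0$ states, where $C_0$ is an absolute constant. Given a large $n$, take $k=\lfloor(n-C_0)/3\rfloor$. We obtain an automaton with two letters and exactly $n$ states.

**A carefully synchronising word exists.** The word $a^{6m}b$ is total and maps $Q$ into $X$. A second application maps $X$ into $D\cup\{\mathsf{init}\}$. Traversing the loop at $\mathsf{init}$ exactly $k$ times maps this set into $[0]\cup\{\mathsf{init}\}$.

The edge to $\mathsf{ready}$ and the first test lead to $[-1]\cup\{\mathsf{run}\}$. By (2), a suitable sequence of $(3^k-1)/2$ loops leads to $[1]\cup\{\mathsf{run}\}$. The second test leads to $[-1]\cup\{\mathsf{done}\}$.

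Finally, $\mathit{drain}$ fixes $\mathsf{done}$, sends column $0$ to $\mathsf{done}$, and sends each column $i\ne0$ to column $i+1$. So $k$ applications of it leave only $\mathsf{done}$.

**Every carefully synchronising word is long.** Write such a word as
$$w=a^{t_1}b\cdots a^{t_\ell}b\,a^t.$$
Let $S_0=[0]\cup\{\mathsf{init}\}$, and let $S_i\subseteq X$ be its image under the first $i$ blocks $a^{t_j}b$. Since $a^t$ is injective on $X$, the set $S_\ell$ is a singleton.

Suppose $S_i=[x]\cup\{p\}$ with $p\in V\setminus\{\mathsf{done}\}$. The next block is defined at $p$. It therefore acts either as the edge map of an edge leaving $p$, or as $\alpha^{t_{i+1}}h\beta$. In both cases $S_{i+1}=[x']\cup\{p'\}$ for some $x'$ and some $p'\in V$. In the second case $p'=\mathsf{init}$.

Sets of this form are not singletons, so there is a first index $j$ with $\mathsf{done}\in S_j$. Let $i<j$ be the last index before $j$ with $\mathsf{init}\in S_i$. Blocks $i+1,\dots,j$ all act as edge maps, and they follow a walk from $\mathsf{init}$ to $\mathsf{done}$.

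This walk passes the first test, traverses some number $u$ of loops at $\mathsf{run}$, and passes the second test. Lemma 6 and (2) give $-\xi^u=1$. Hence
$$|w|\ge u\ge\frac{3^k-1}{2}=\Omega(3^{n/3}).$$

**The automaton is strongly connected.** Each of $\alpha$, $\beta$, $\langle*\to0\rangle$, $\langle*\to1\rangle$ and $\langle1\to2\rangle$ labels a path of the expanded program, so each is the action of a word on $D$. The same then holds for $\rho$. Hence all points of $D$ are mutually reachable.

Every vertex of $V$ is reachable from $\mathsf{init}$, and is sent to $\mathsf{init}$ by $h\beta$. The maps $\mathit{drain}$ and $\mathit{leave}$ connect $D$ and $V$ in both directions. By Lemma 4(2) and (3), every state is reachable from $X$ and can reach $X$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Fix an automaton with $n\ge18$ states that has a carefully synchronising word. For a total word $v$, let $\operatorname{rk}v=|Qv|$ be its *rank*. Let $\ker v$ be the partition of $Q$ into the $\operatorname{rk}v$ nonempty fibres of $v$. We use two elementary facts.

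- If $f$ and $v$ are total, then $\operatorname{rk}(fv)$ is the number of classes of $\ker v$ that meet $Qf$. Each class of $\ker(fv)$ is a union of classes of $\ker f$.
- If $v$ is total, there is a shortest word $u$ such that $vu$ is carefully synchronising. We call it a *shortest completion* of $v$. By minimality, the sets $Qvu'$, for the prefixes $u'$ of $u$, are pairwise distinct.

For every positive integer $t$,
$$t\le\tfrac89\big(\tfrac32\big)^t,\qquad t\le\tfrac{81}{64}\big(\tfrac43\big)^t,\qquad 1.02^t\,t\le1.02^4\cdot\tfrac{81}{64}\big(\tfrac43\big)^t.\tag{3}$$
Indeed, comparing consecutive terms shows that $t(2/3)^t$ is largest at $t=3$, while $t(3/4)^t$ and $t(0.765)^t$ are largest at $t=4$.

For real $b\ge0$ and $0<y\le1$, the binomial theorem gives
$$\sum_{i\le b}\binom Ni\le y^{-b}(1+y)^N.\tag{4}$$

### 4.1 Reaching rank $n/3$

This part uses the classical method of counting transversals of a kernel and then repeating a word [4, 8]. A *transversal* of a partition is a set with exactly one point in each class.

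**Lemma 7.** There is a total word $w$ with $\operatorname{rk}w\le n/3$ and $|w|\le75\,n^{10}3^{n/3}$.

*Proof.* Let $v$ be total of rank $r>n/3$, so that $r\ge7$. By the first inequality in (3), the number of transversals of $\ker v$ is at most
$$(8/9)^r(3/2)^n=3^{n/3}(8/9)^{r-n/3}.$$
A set of size at most $r$ that meets at least $r-5$ classes arises from a transversal by deleting at most five points and adding at most five points. So there are at most $n^{10}3^{n/3}(8/9)^{r-n/3}$ such sets.

The sets along a shortest completion of $v$ are distinct, and the last one meets only one class. Hence some prefix $u$ of the completion satisfies
$$\operatorname{rk}(vuv)\le r-6,\qquad |vuv|\le2|v|+n^{10}3^{n/3}(8/9)^{r-n/3}.$$

Start from the empty word, and repeat the replacement $v\mapsto vuv$ until the rank is at most $n/3$. A step that is followed by $j$ further steps starts at a rank greater than $n/3+6j$. The final length is therefore at most
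$$n^{10}3^{n/3}\sum_{j\ge0}\big(2\,(8/9)^6\big)^j=\frac{531441}{7153}\,n^{10}3^{n/3}<75\,n^{10}3^{n/3}.\qquad∎$$

### 4.2 From rank $n/3$ to rank one

Continuing to double the word would cost an exponential factor. Instead, we choose a word with the best trade-off between length and rank, and show that its rank is one.

Fix $w$ from Lemma 7, and put
$$r_0=\operatorname{rk}w,\qquad L=\lceil2\cdot3^{n/3}\rceil,\qquad B=n(|w|+L).$$
For a total word $v$ beginning with $w$, define
$$s(v)=r_0+1-\operatorname{rk}v\in\{1,\dots,r_0\},\qquad \operatorname{cost}(v)=|v|+B .$$
Choose such a word $v$ minimising $\operatorname{cost}(v)/s(v)^{200}$. The minimum exists because $s(v)$ takes finitely many values and lengths are nonnegative integers. Comparing with $w$, for which $s(w)=1$, gives
$$|v|\le n^{200}\operatorname{cost}(w)=O(n^{211}3^{n/3}).$$
It remains to prove that $\operatorname{rk}v=1$. Suppose instead that $r=\operatorname{rk}v\ge2$. Write $s=s(v)$ and $d=s/100$.

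**Step 1: a family of $L$ images.** Let $|u|\le L$ with $vu$ total. Then
$$\operatorname{cost}(vuw)\le\operatorname{cost}(v)+B/n\le(1+1/n)\operatorname{cost}(v).$$
If $\operatorname{rk}(vuw)<r$, then $s(vuw)\ge s+1>(1+1/n)s$, contradicting the choice of $v$. So $Qvu$ consists of $r$ points in distinct classes of $\ker w$.

In particular, a shortest completion of $v$ is longer than $L$. Its prefixes give a family $\mathcal F$ of $L$ distinct sets such that, for each $S\in\mathcal F$:

- $S$ consists of $r$ points in distinct classes of $\ker w$;
- $S=Qf_S$ for a total word $f_S$ that begins with $v$ and has length at most $|v|+L$.

We obtain a contradiction by showing that $|\mathcal F|<L$.

**Step 2: the missed classes are concentrated.** For $S\in\mathcal F$, let $M(S)$ be the set of classes of $\ker v$ disjoint from $S$. We claim that there are sets $E_0=\varnothing,E_1,E_2,\dots$ of classes of $\ker v$ such that
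$$|E_j|\le2^{j+1}d,\qquad |M(S)\setminus E_j|\le2^{-j}d\quad\text{for all }S\in\mathcal F.\tag{5}$$

Consider any word $g=f_{S_1}\cdots f_{S_{i-1}}v$ with $i\ge1$ and $S_1,\dots,S_{i-1}\in\mathcal F$. It is total, begins with $v$, and has $\operatorname{cost}(g)\le i\operatorname{cost}(v)$. By the choice of $v$, we have $s(g)\le i^{1/200}s$. Since $x^{1/100}-1\le(x-1)/100$ for $x\ge1$, it follows that
$$r-\operatorname{rk}g=s(g)-s\le d(\sqrt i-1).\tag{6}$$

Let $E(g)$ be the set of classes of $\ker v$ that are not classes of $\ker g$. A class of $\ker g$ made of $t\ge2$ classes of $\ker v$ contributes $t$ to $|E(g)|$ and $t-1$ to $r-\operatorname{rk}g$. Hence
$$|E(g)|\le2(r-\operatorname{rk}g)\le2d\sqrt i.\tag{7}$$
Every member of $M(S)\setminus E(g)$ is a class of $\ker g$ disjoint from $Qf_S$. Hence
$$\operatorname{rk}(f_Sg)\le\operatorname{rk}g-|M(S)\setminus E(g)|.\tag{8}$$

Now put $g_1=v$. Given $g_i$, choose $S\in\mathcal F$ maximising $|M(S)\setminus E(g_i)|$, call this maximum $m_i$, and put $g_{i+1}=f_Sg_i$. By (6) and (8),
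$$m_1+\dots+m_{i-1}\le d(\sqrt i-1)\qquad\text{for every }i .$$
Taking $i=2$ proves (5) for $j=0$, because $E(v)=\varnothing$. For $j\ge1$, take $i=4^j$. Then some $i'<4^j$ satisfies
$$m_{i'}\le d\,\frac{2^j-1}{4^j-1}\le2^{-j}d .$$
By (7), the set $E_j=E(g_{i'})$ satisfies (5).

**Step 3: counting the sets $M(S)$.** By (5), $M(S)\subseteq E_j$ for all large $j$. Since $E_0=\varnothing$,
$$M(S)=\bigcup_{j\ge0}\big((M(S)\cap E_{j+1})\setminus E_j\big).$$
The $j$th piece is a subset of $E_{j+1}$ of size at most $2^{-j}d$, and $|E_{j+1}|\le2^{j+2}d$. Apply (4) with $y=4^{-(j+1)}$ and use $1+y\le e^y$. The number of possibilities for this piece is at most $(4^{j+1}e)^{2^{-j}d}$.

We have $\sum_{j\ge0}(j+1)2^{-j}=4$ and $\sum_{j\ge0}2^{-j}=2$. So the number of distinct sets $M(S)$ is at most
$$(256e^2)^d<2000^d.$$

**Step 4: counting the sets $S$ with a given $M(S)=M$.** Call a class of $\ker v$ *compound* if it is a union of at least two classes of $\ker w$. There are at most $r_0-r<s$ compound classes. Let $U$ be their union.

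By Step 1, $S$ has $r$ points, with at most one in each non-compound class. So $S$ consists of one point from each class not in $M$, together with $|M|\le d$ further points of $U$. By (4) with $y=1/50$, the number of such sets is at most
$$50^d\cdot1.02^{|U|}\prod_{C\in\ker v}|C|\ \le\ 50^d\cdot1.02^{4s}\Big(\frac{81}{64}\Big)^r\Big(\frac43\Big)^n .$$
Here we used the third inequality in (3) for the compound classes, and the second for the others.

**Conclusion.** We have $r\le n/3+1-s$ and $(81/64)^{n/3}(4/3)^n=3^{n/3}$. Also $(2000\cdot50)^d=10^{s/20}$. Steps 3 and 4 therefore give
$$|\mathcal F|\le\frac{81}{64}\Big(10^{1/20}\cdot1.02^4\cdot\frac{64}{81}\Big)^s\,3^{n/3}.$$
The expression in parentheses is less than $1.13\cdot1.09\cdot0.8<1$. Thus $|\mathcal F|<2\cdot3^{n/3}\le L$, contradicting Step 1. Hence $\operatorname{rk}v=1$, and Theorem 2 follows. ∎

## 5. Proof of Theorem 3

The upper bound is (1). For the lower bound we follow Panteleev's scheme [7]: run through all $k$-subsets of a $2k$-set, apply a permutation of maximum order, and repeat. We also use the idea of certifying that a cell is occupied by counting empty cells. This idea appears in [9], which builds on [3]. The new point is an implementation with two letters and only $O(\sqrt k)$ extra states.

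Let $g(k)$ be the maximum order of a permutation of $k$ points. Landau's theorem states that $\ln g(k)\sim\sqrt{k\ln k}$; see [6].

### 5.1 The frame

Let $N=2k$ with $k\ge2$. A permutation of $k$ points of order $g(k)$ has at most $\sqrt{2k}$ distinct cycle lengths. Cut $\{0,\dots,k-1\}$ into one interval of each of these lengths and at most one leftover interval. Take $\{k,\dots,N-1\}$ as one more interval.

Let $\gamma$ be the permutation of $\mathbb Z_N$ that shifts each interval cyclically by one. Its order on $\{0,\dots,k-1\}$ is a multiple of $g(k)$, and hence equals $g(k)$. Moreover, $i\gamma=i+1$ unless $i$ is the last point of an interval.

Let $\ell=\lceil\sqrt N\rceil$. The set $D$ is the disjoint union of the *tape* $\mathbb Z_N$ and three *counters*, each a copy of $\mathbb Z_\ell\sqcup\mathbb Z_{\ell+1}$. On the tape, put $i\alpha=-i$ and $i\beta=1-i$. On the counters, let $\alpha$, $\beta$ and $\gamma$ act as the identity.

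The port $P$ consists of the counters, the tape points $0,\pm1$, and the points $\pm i$ for each last point $i$ of an interval. Then $(D,P,\alpha,\beta)$ is a frame, with
$$|P|=O(\sqrt N),\qquad |D|=N+O(\sqrt N).$$
The tape rotation $\rho=\alpha\beta$ and its inverse $\beta\alpha$ may be used as labels. So may $\gamma=(\gamma\rho^{-1})\rho$, because $\gamma\rho^{-1}$ is local.

### 5.2 Available operations

Place $k$ distinguishable tokens on the tape points $0,\dots,k-1$, and one token at $0$ on each of the six counter cycles. A walk in a program is *legal* if its label is defined on all these tokens. An *assertion* is a program fragment that can be traversed legally exactly when a stated condition holds.

**Counters.** By the Chinese remainder theorem, each counter stores a residue modulo $\ell(\ell+1)>N$. Incrementing, decrementing and resetting a counter are local maps. Equality with a given constant is asserted by a local partial identity. Inequality is asserted by two parallel edges, each asserting inequality on one of the two cycles.

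**The tape.** Regard the tape as fixed, with cells $0,\dots,N-1$ and a moving head. When the head is at cell $p$, the point $i\in\mathbb Z_N$ represents cell $p+i$. Thus $\rho^{-1}$ moves the head right, and $\rho$ moves it left.

Swapping the scanned cell with a neighbour is a local map. The identity on $D$ with the tape point $0$ removed from its domain asserts that the scanned cell is empty.

**Asserting that the scanned cell is occupied.** We use two counters $I,J$, both initially zero.

1. While $I\ne N-1$: move right cyclically and increment $I$. Then either do nothing, or assert that the scanned cell is empty and increment $J$.
2. Move right once more, assert $J=k$, and reset $I$ and $J$.

This fragment visits every other cell exactly once, and restores the head and the tape. There are exactly $k$ empty cells. So it can be completed legally if and only if the original cell is occupied.

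Outside this fragment, the third counter records the head position. A program can therefore branch on the content of the scanned cell, and on whether the head is at cell $0$ or $N-1$: each branch begins with the corresponding assertion.

Consequently, any fixed deterministic finite-state procedure that uses these tests, head moves, swaps and $\gamma$ is implemented by a program of size independent of $N$. Every execution of the procedure is realised by a legal walk, and every legal walk follows the procedure.

### 5.3 The procedure

Write the tape as a binary word, with $1$ for an occupied cell. Its *first block* is the leftmost maximal run of ones. To *pack* is to repeat the following while cell $0$ is empty: move each token of the first block one cell to the left, working from left to right.

A *round* starts and ends with the head at cell $0$. It finds the last token of the first block, and then acts as follows.

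- If this token is not in cell $N-1$, the tape has the form $0^s1^t0y$ with $t\ge1$. Move the token one cell to the right and, if $t\ge2$, pack. The result is $1^{t-1}0^{s+1}1y$.
- Otherwise the tape is $0^k1^k$. Pack, return the head to cell $0$, and apply $\gamma$. The result is $1^k0^k$.

A round consists of scans and swaps of neighbouring cells, and needs only finite control. Let the program repeat rounds, visiting a vertex $\mathsf{start}$ exactly between consecutive rounds and at the beginning.

Read the tape as a binary number with cell $0$ least significant. The first case passes to the next larger number with $k$ ones. Starting from $1^k0^k$, the rounds therefore visit all $\binom Nk$ such words before returning.

The left-to-right order of the tokens changes only when $\gamma$ is applied, so each full cycle permutes the tokens by $\gamma$. Put
$$\Pi=\binom{2k}k\,g(k).$$
The placements of the distinguishable tape tokens after $0,1,\dots,\Pi-1$ rounds are then pairwise distinct.

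### 5.4 The lower bound

Apply Lemma 4 to the edge maps of this program, with $h$ undefined at every point of the extended port. This requires $N+O(\sqrt N)$ states. Given a large $n$, we can therefore choose an even $N=n-O(\sqrt n)$ and obtain an automaton with two letters and exactly $n$ states.

Let $w$ encode a legal walk of $\Pi-1$ rounds from $\mathsf{start}$ to $\mathsf{start}$. Let
$$w'=a^{t_1}b\cdots a^{t_q}b\,a^t$$
be any word inducing the same partial map as $w$.

The word $w'$ is defined at $\mathsf{start}$, and $h$ is undefined at every program vertex. So the blocks of $w'$ act as the edge maps of a walk from $\mathsf{start}$. Since $\mathsf{start}\cdot w'=\mathsf{start}$, Lemma 4(2) gives $t=0$, and the walk is closed. It is legal, because $w'$ is defined on all the tokens.

Thus $w'$ performs a whole number of rounds, and produces the same placement of tokens as $w$. It must perform at least $\Pi-1$ rounds, so $|w'|\ge\Pi-1$. With $k=n/2-O(\sqrt n)$, Landau's theorem gives
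$$\operatorname{diam}(n,2)\ge\binom{2k}kg(k)-1=2^{\,n-O(\sqrt n)}\exp\Big((1+o(1))\sqrt{\tfrac n2\ln n}\Big).$$
The factor $2^{-O(\sqrt n)}$ is absorbed by the $o(1)$ term. This proves Theorem 3. Adding a sink state gives the same result for two total transformations. ∎

## 6. An open problem

Theorems 1 and 2 leave a polynomial gap. We do not know whether $\operatorname{car}(n)=O(3^{n/3})$. By Theorem 1, a positive answer would give $\operatorname{car}(n,m)=\Theta(3^{n/3})$ for every $m\ge2$.

## References

[1] M. de Bondt. Subset synchronization of DFAs and PFAs, and some other results. arXiv:1807.04661, 2018.

[2] M. de Bondt, H. Don, H. Zantema. Lower bounds for synchronizing word lengths in partial automata. *Int. J. Found. Comput. Sci.* 30 (2019). arXiv:1801.10436.

[3] L. Fleischer, M. Kufleitner. Green's relations in deterministic finite automata. *Theory Comput. Syst.* 63 (2019).

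[4] Z. Gazdag, S. Iván, J. Nagy-György. Improved upper bounds on synchronizing nondeterministic automata. *Inform. Process. Lett.* 109 (2009).

[5] P. V. Martyugin. A lower bound for the length of the shortest carefully synchronizing words. *Russian Math. (Iz. VUZ)* 54 (2010).

[6] W. Miller. The maximum order of an element of a finite symmetric group. *Amer. Math. Monthly* 94 (1987).

[7] P. Panteleev. Preset distinguishing sequences and diameter of transformation semigroups. *LATA 2015*. arXiv:1412.0034.

[8] I. K. Rystsov. Asymptotic estimate of the length of a diagnostic word for a finite automaton. *Cybernetics* 16 (1980).

[9] A. Ryzhikov. Careful synchronisation and the diameter of transformation semigroups with few generators. arXiv:2506.13962, 2025.

[10] V. Vorel. Subset synchronization and careful synchronization of binary finite automata. *Int. J. Found. Comput. Sci.* 27 (2016). arXiv:1403.3972.
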